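\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dH}{\dot H^1_\sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\sca}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}

\title{A sharp criterion and pointwise estimates for the local version of Einstein's viscosity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

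\begin{document}
\maketitle

\begin{abstract}
We determine when Einstein's formula $\mu'=\mu(1+\frac52\phi+o(\phi))$ holds at the level of the Stokes equation for a suspension of $N$ equal spheres. No separation is assumed. The formula holds if and only if the fraction of particles with a neighbour within any fixed number of radii tends to zero, and the particles in near contact cause, on their own, a dissipation $o(\phi)$. The second condition follows from the first under a moment bound on cluster sizes, but cannot be dropped in general. The equivalence comes from upper and lower bounds for the error. We also prove a pointwise error estimate for arbitrary dilute configurations. It turns the criterion into one for uniform convergence, and it gives the exact order of the $L^\infty$ error for well separated, evenly distributed particles. The main tools are a second order identity for the dipole approximation, a trace argument combined with unique continuation, and Hardy's inequality.
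\end{abstract}

\section{Introduction}

Einstein's dissertation \cite{Ein} predicts that rigid spheres which fill a small fraction $\phi$ of the volume raise the viscosity $\mu$ of a fluid to
\begin{equation}\label{eq:einstein}
\mu'=\mu\Big(1+\frac52\phi+o(\phi)\Big).
\end{equation}
His computation treats each sphere as if it were alone, and rigorous derivations accordingly contain a hypothesis that keeps the spheres apart. Niethammer and Schubert \cite{NS} proved a local form of \eqref{eq:einstein}: the velocity of the suspension agrees up to $o(\phi)$ with the solution of a Stokes equation with variable viscosity, in low $L^p$ norms and uniformly away from the particles. They assume that the $N$ particles are at mutual distance at least $cN^{-1/3}$, that $\phi\log N\to0$, and that the limit density is Lipschitz.

This article identifies the hypothesis that is actually needed. We give a condition on the configuration which is both necessary and sufficient for the local formula, and a pointwise estimate which requires no lower bound on the distances.

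\subsection{Setting of the problem}

Let $N\ge2$ and let $B_i=B_R(X_i)\subset\R^3$, $1\le i\le N$, be balls with disjoint closures. We put
\[
K=\bigcup_iB_i,\qquad \chi=\one_K,\qquad \phi=|K|=\frac{4\pi}3NR^3,\qquad \rho^N=\frac1N\sum_i\delta_{X_i}.
\]
With $eu=\frac12(\nabla u+\nabla u^T)$, the velocity $u=u_f$ driven by a force density $f$ decays at infinity and solves
\begin{equation}\label{eq:micro}
\begin{gathered}
-\Delta u+\nabla p=f,\quad \Div u=0\quad\text{in }\R^3\setminus\overline K,\qquad eu=0\quad\text{in }K,\\
\int_{\partial B_i}w\cdot(2eu-p\Id)n+\int_{B_i}w\cdot f=0\quad\text{for all $i$ and all rigid motions $w$}.
\end{gathered}
\end{equation}
Given a probability density $\rho$ that approximates $\rho^N$, Einstein's approximation $\bar u=\bar u_f$ is the decaying solution of
\begin{equation}\label{eq:macro}
-\Div\big((2+5\phi\rho)e\bar u\big)+\nabla p=f,\qquad\Div\bar u=0\qquad\text{in }\R^3.
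\end{equation}
We write $v=v_f$ for the flow without particles. In \cite{NS} the force acts on the fluid only, which amounts to using $(1-\chi)f$ in \eqref{eq:micro} and $(1-\phi\rho)f$ in \eqref{eq:macro}. Subsection \ref{ss:fluid} transfers our results to that case.

\subsubsection{Heuristics}

A sphere placed in a unit strain induces a strain of size $(R/d)^3$ at distance $d$. This suggests measuring the interaction by
\begin{equation}\label{eq:Lambda}
d_i=\min_{j\ne i}|X_i-X_j|,\qquad \lambda_i=\frac{R^3}{d_i^3},\qquad \Lambda=\frac1N\sum_i\lambda_i .
\end{equation}
Note that $\Lambda\to0$ if and only if $\frac1N\#\{i:d_i<MR\}\to0$ for every fixed $M$.

It is not obvious that $\Lambda$ has to be small. The interaction of a pair has mean zero over directions, so it might cancel in an isotropic arrangement. The term that is linear in the interaction can indeed cancel. The exact remainder, however, dominates the mean square of the strain which the particles induce in one another. That strain is analytic and singular at the neighbouring centres, so it cannot be negligible on a particle that has a close neighbour.

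\section{The main result}

\subsection{Assumptions}

We fix $L>0$, $q\in(3,\infty)$ and $\delta\in(0,1]$, and set $\alpha=1-3/q$. We assume only that $K\subset B_L(0)$, that $\rho$ is a bounded probability density vanishing outside $B_L(0)$, and that
\[
f\in\cF:=L^{6/5}(\R^3)\cap L^q(\R^3).
\]
Constants $c,C>0$ depend only on $L,q,\delta$ and $\|\rho\|_{L^\infty}$, and on the constants in any further hypothesis. Limits are taken along sequences of configurations with $N\to\infty$ and these data fixed. We write $\cW_1$ and $\cW_\infty$ for the Wasserstein distances between $\rho^N$ and $\rho$. Thus $\cW_1\to0$ means $\rho^N\rightharpoonup\rho$.

Let $B_i'=B_{(1+\delta/2)R}(X_i)$. A \emph{cluster} is the set $I$ of indices belonging to one connected component of $\bigcup_iB_i'$. We put $n_I=\#I$, and $n_i=n_I$ for $i\in I$. The particles in \emph{near contact} are
\[
J=\{i:n_i\ge2\}=\{i:d_i<(2+\delta)R\}.
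\]
The usual hard-core condition is $J=\emptyset$. Let $u_f^J$ solve \eqref{eq:micro} with only the particles in $J$ present. The relative dissipation caused by these particles, and the relative error in Einstein's formula, are
\[
\Theta=\frac1\phi\sup_{\|f\|_\cF\le1}\int|e(v_f-u_f^J)|^2,\qquad
\cE=\frac1\phi\sup_{\|f\|_\cF,\|g\|_\cF\le1}\Big|\int g\cdot(u_f-\bar u_f)\Big|.
\]
By duality, $\|u_f-\bar u_f\|_{L^p(U)}\le C_U\,\phi\,\cE\,\|f\|_\cF$ if $|U|<\infty$ and $1\le p\le q/(q-1)$. Every $p<\frac32$ is reached by a suitable $q$.

\subsection{Statement of main result}

\begin{thm}\label{thm:crit}
There is a universal exponent $\gamma<\infty$ such that every configuration satisfies
\begin{equation}\label{eq:twosided}
c\,(\phi+\Lambda^\gamma)\le\cE\le C(\Lambda+\Theta+\cW_1^\alpha),\qquad \Theta\le C(\cE+\Lambda+\cW_1^\alpha).
\end{equation}
Consequently, if $\rho^N\rightharpoonup\rho$, then
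\[
\cE\to0\qquad\Longleftrightarrow\qquad\Lambda\to0\ \text{ and }\ \Theta\to0 .
\]
If moreover $\frac1N\sum_in_i^7$ is bounded, in particular if $J=\emptyset$, then $\cE\to0$ if and only if $\Lambda\to0$.

The lower bound is already seen by five forces $f^1,\dots,f^5\in C_c^\infty(\R^3\setminus \overline{B_{L+1}(0)})$ depending only on $L$:
\begin{equation}\label{eq:five}
\sum_{k=1}^5\int f^k\cdot(\bar u_{f^k}-u_{f^k})\ge c\,\phi\,(\phi+\Lambda^\gamma).
\end{equation}
\end{thm}

By \eqref{eq:five}, $\Lambda\to0$ is necessary even for convergence in the sense of distributions. Subsection \ref{ss:examples} shows that the upper bound $C\Lambda$ is attained, and that $\Lambda\to0$ alone is not sufficient.

For the pointwise estimate let $\kappa=31$ and $\ell_j=\ell_j(x)=R+|x-X_j|$. We localize $\Lambda$ and measure the concentration of particles near $x$ by
\[
\cI(x)=\sum_jn_j^\kappa\lambda_j\frac{R^3}{\ell_j^2},\qquad
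\cN_\eta(x)=\sum_{|X_j-x|<\eta}\frac{R^3}{\ell_j^2},\qquad
r_*(x)=\sup\Big\{t>0:R^3\!\!\sum_{|X_j-x|<t}\!\!n_j^\kappa>\theta t^3\Big\}.
\]
Here $\sup\emptyset=0$, and $\theta=\theta(\delta)\in(0,1)$ is fixed in Lemma \ref{lem:weighted}. So $r_*(x)$ is the largest scale on which the suspension is not dilute around $x$. Let $M(\eta)$ be the infimum, over all couplings of $\rho^N$ and $\rho$, of the mass moved by more than $\eta/8$. Then $M(\eta)\le8\cW_1/\eta$, and $M(\eta)=0$ for $\eta\ge8\cW_\infty$. Finally let
\[
\Omega_*=\R^3\setminus\bigcup_{j\in J}B_{2R}(X_j),
\]
which is all of $\R^3$ under the hard-core condition.

\begin{thm}\label{thm:point}
There is $\phi_0>0$ such that for every configuration with $\phi\le\phi_0$, all $x\in\Omega_*$ and all $\eta\in[8R,1]$,
\begin{equation}\label{eq:point}
|u_f(x)-\bar u_f(x)|\le C\|f\|_\cF\Big[\cI(x)+\cN_\eta(x)+\frac{r_*(x)^5}{R^4}+\phi\Big(\phi+\eta^\alpha+\frac{M(\eta)}{\eta^2}\Big)\Big].
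\end{equation}
\end{thm}

\begin{cor}\label{cor:unif}
Let $\phi\to0$, let $\max_in_i$ be bounded, and let $R\,(N^{1/3}\cW_\infty)^5=o(\phi)$. Then
\[
\frac1\phi\sup_{\|f\|_\cF\le1}\|u_f-\bar u_f\|_{L^\infty(\Omega_*)}\to0\qquad\Longleftrightarrow\qquad\Lambda\to0.
\]
\end{cor}

If $\cW_\infty\le CN^{-1/3}$, the last hypothesis reads $R=o(\phi)$, which is necessary for convergence in $L^\infty(\R^3)$ by \eqref{eq:Rlower} below. If $\phi\ge N^{-1/2+\varepsilon}$, it allows $N^{1/3}\cW_\infty$ to grow like any power of $\log N$.

\begin{cor}\label{cor:sep}
Let $\phi\to0$, $\rho^N\rightharpoonup\rho$ and $\min_id_i\ge cN^{-1/3}$. With $\ell_*=\min_j\ell_j$,
\begin{equation}\label{eq:sep}
|u_f(x)-\bar u_f(x)|\le\Big(\frac{CR^3}{\ell_*(x)^2}+o(\phi)\Big)\|f\|_\cF\qquad\text{uniformly in }x\in\R^3.
\end{equation}
If in addition $\cW_\infty\le CN^{-1/3}$ and $q\ge8$, then for large $N$
\[
c\,(\phi^2+R)\le\sup_{\|f\|_\cF\le1}\|u_f-\bar u_f\|_{L^\infty(\R^3)}\le C(\phi^2+R).
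\]
\end{cor}

\begin{rem}
The uniform estimate in \cite{NS} concerns points at distance at least $r_N$ from the centres, where $Nr_N^2\to\infty$. There $R^3/\ell_*^2=o(\phi)$. Hence \eqref{eq:sep} and Subsection \ref{ss:fluid} give that estimate without $\phi\log N\to0$, without regularity of $\rho$, and with $f$ continuous instead of H\"older continuous. The $L^p$ estimate of \cite{NS} for $p<\frac32$ is contained in Theorem \ref{thm:crit}. For $p=\frac32$ see Remark \ref{rem:endpoint}.
\end{rem}

\begin{rem}
The exponent $\gamma$ comes from a compactness argument and is not explicit. We do not know its best value, nor the best powers of $n_j$ and $r_*$. Outside $\Omega_*$ we control the error of the dipole approximation only in the mean over balls of radius $4R$ (Proposition \ref{prop:dipole}).
\end{rem}

\subsection{Prior and related results}

Haines and Mazzucato \cite{HM} proved \eqref{eq:einstein} for the dissipation rate of a lattice of spheres. After \cite{NS}, Hillairet and Wu \cite{HW} treated general shapes and fixed small $\phi$, and G\'erard-Varet and Hillairet \cite{GVHi} studied the term of order $\phi^2$. Both papers assume $\min d_i\ge cN^{-1/3}$.

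G\'erard-Varet and H\"ofer \cite{GVHo} replaced this by the hard-core condition, or a moment bound on the gaps, together with $\#\{i:d_i\le tN^{-1/3}\}\le Ct^\beta N$ for all $t>0$. As $N\to\infty$ they obtain an error $O(\phi^{1+\varepsilon})$ in low $L^p$ norms, with $\varepsilon<\beta/(6+\beta)$. Their counting condition gives $\Lambda\le C\phi^{\beta/3}$ for $\beta<3$ and $\Lambda\le C\phi|\log\phi|$ for $\beta=3$. In the hard-core case with $\beta=3$ and $p<\frac32$, Theorem \ref{thm:crit} therefore improves their $\phi^{4/3-}$ to $\phi^2|\log\phi|$.

For stationary ergodic ensembles, Duerinckx and Gloria \cite{DG,DGs} bound the error in Einstein's formula for the homogenized tensor in terms of the two-point intensity. They allow the moment and cluster conditions of \cite{Due,DGp}, and they show by examples that their hard-core bound is optimal. The mean of $d_i^{-3}$ appears in their proof, and our use of clusters follows \cite{DGp}. The upper bound in \eqref{eq:twosided} is a deterministic, finite $N$ counterpart of their estimate for the velocity field. To our knowledge, a converse valid for every configuration was not known.

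As for uniform estimates, H\"ofer \cite{Hof} proved convergence of the method of reflections in $L^\infty$ when $R/\min d_i$ is small, with rates in terms of this ratio. H\"ofer and Schubert \cite{HS} used this to derive Einstein's correction for sedimentation, assuming $\min d_i\ge cN^{-1/3}$ and $\phi\log N\to0$. The minimal distance does not enter Theorem \ref{thm:point}.

The trace argument behind \eqref{eq:five} goes back to the Hashin--Shtrikman bounds and their versions for polarization tensors \cite{Lip,CV}. Kang and Milton \cite{KM} characterized the case of equality for one inclusion. Lemma \ref{lem:lower} below is a stability statement for unions of equal balls which is uniform in their number.

\section{Strategy of the proof and preliminaries}

\subsection{Strategy of proof}

As in \cite{NS}, we pass from $u$ to an explicit sum of dipoles $\tilde u$ in Section \ref{sec:dip}, and from $\tilde u$ to $\bar u$ in Section \ref{sec:hom}. In place of the method of reflections we use an exact identity, which splits $u-\tilde u$ into a pair interaction and a nonnegative quadratic form.

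The pair interaction is estimated by spreading each dipole over the free space around it. The use of singular integrals for such sums is taken from \cite{HW,GVHi,Hof}. For pointwise bounds we estimate the quadratic form with the weights $|x-y|^{\pm2}$, by combining the IMS localization formula \cite{CFKS} with Hardy's inequality. For the lower bound we sum over five constant strains, which removes the pair interaction.

\subsection{Notation}

We write $(\cdot,\cdot)$ for the $L^2$ pairing and $\mathbb S$ for the symmetric trace-free $3\times3$ matrices. The space $\dH$ of divergence-free fields $a\in L^6$ with $\nabla a\in L^2$ carries the scalar product $\sca{a,b}=(ea,eb)$. A norm without subscript is the norm of this space.

For $\tau\in L^2(\R^3;\mathbb S)$ define $\cG\tau\in\dH$ by $\sca{\cG\tau,a}=(\tau,ea)$ for all $a\in\dH$. Then $\cG\tau=G*\tau$, where $G$ consists of first derivatives of the Oseen tensor, so $|\nabla^lG(y)|\le C_l|y|^{-2-l}$. The operator $\Gamma=e\cG$ is an orthogonal projection in $L^2$. Its symbol at $\xi=|\xi|\omega$ is the orthogonal projection of $\mathbb S$ onto the two-dimensional space
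\begin{equation}\label{eq:symbol}
\{\omega\otimes b+b\otimes\omega:\ b\perp\omega\}.
\end{equation}
We use three classical facts.
\begin{itemize}
\item Off the diagonal, $\Gamma$ has a kernel $\cK(y-z)$, where $\cK$ is even, homogeneous of degree $-3$ and biharmonic in $\R^3\setminus\{0\}$.
\item For $1<p<\infty$, the operator $\Gamma$ is bounded in $L^p$ with each of the weights
\begin{equation}\label{eq:weights}
(t+|y-x|)^b,\qquad -3<b<3(p-1),
\end{equation}
uniformly in $t>0$ and $x\in\R^3$. These are $A_p$ weights with uniform constants; see \cite[Chapter V]{Ste}.
\item For $E\in\mathbb S$, the field $\frac52\cG(\one_{B_R(0)}E)$ is Einstein's dipole (see \cite{NS,GVHo}). It equals $Ey$ for $|y|\le R$, and otherwise
\begin{equation}\label{eq:dipole}
\frac52R^3\frac{(y\cdot Ey)\,y}{|y|^5}+R^5\Big(\frac{Ey}{|y|^5}-\frac52\frac{(y\cdot Ey)\,y}{|y|^7}\Big).
\end{equation}
In particular $\Gamma(\one_{B_j}E)=\frac25E$ in $B_j$.
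\end{itemize}

\subsection{Weak formulation of the problem}

The flow without particles satisfies $2\sca{v_f,a}=(f,a)$ for all $a\in\dH$. The $L^q$ theory of the Stokes equation \cite{Gal} and Morrey's inequality give
\begin{equation}\label{eq:vreg}
\|v_f\|+\|\nabla v_f\|_{C^{0,\alpha}(\R^3)}\le C\|f\|_\cF.
\end{equation}
For any set $I$ of indices let $K_I=\bigcup_{i\in I}B_i$ and $W_I=\{w\in\dH:ew=0\text{ in }K_I\}$. Let $Q_I$ be the orthogonal projection onto $W_I^\perp$. Then $Q_Ia$ depends only on the restriction of $ea$ to $K_I$, and
\begin{equation}\label{eq:min}
\|Q_Ia\|=\min\{\|b\|:\ eb=ea\text{ in }K_I\}\ge\|ea\|_{L^2(K_I)}.
\end{equation}
We omit the subscript if $I=\{1,\dots,N\}$. The weak solution of \eqref{eq:micro} is $u_f=v_f-Qv_f$, and likewise $u_f^J=v_f-Q_Jv_f$.

\section{The dipole approximation}\label{sec:dip}

In this section, up to and including Lemma \ref{lem:weighted}, constants depend only on $\delta$.

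\subsection{Explicit dipoles and their interaction}

For $\sigma=\sum_j\one_{B_j}E_j$ with $E_j\in\mathbb S$ put $T\sigma=\chi(\Gamma\sigma-\frac25\sigma)$. On $B_i$ this is the strain $\sum_{j\ne i}\Gamma(\one_{B_j}E_j)$ induced by the other particles. For $a\in\dH$ let
\[
\sigma_a=\sum_j\one_{B_j}\fint_{B_j}ea,\qquad z_a=\frac52\cG\sigma_a\in W^\perp .
\]
The dipole approximation of $u_f$ is $\tilde u=v_f-z_{v_f}$. It satisfies $\tilde u-u_f=Q(v_f-z_{v_f})$.

\begin{lemma}\label{lem:id}
For $a,b\in\dH$ we have $\sca{z_a,b}=\frac52(\sigma_a,\sigma_b)$ and
\begin{align}
e(a-z_a)&=ea-\sigma_a-\tfrac52T\sigma_a\quad\text{in }K,\label{eq:res}\\
\sca{Q(a-z_a),b}&=-\tfrac{25}4(T\sigma_a,\sigma_b)+\sca{Q(a-z_a),Q(b-z_b)}.\label{eq:id}
\end{align}
\end{lemma}

\begin{proof}
The first two claims follow from the definitions. Since $z_b\in W^\perp$, and $ea-\sigma_a$ has mean zero on each ball,
\[
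\sca{Q(a-z_a),z_b}=\sca{a-z_a,z_b}=\tfrac52(e(a-z_a),\sigma_b)=-\tfrac{25}4(T\sigma_a,\sigma_b).
\]
Adding $\sca{Q(a-z_a),b-z_b}$ gives \eqref{eq:id}.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $s_j\ge R$ be such that the balls $D_j=B_{s_j}(X_j)$ are disjoint, and put $\mu_j=(R/s_j)^3$. There are functions $\psi_j$ with $|\psi_j|\le C\mu_j\one_{D_j}$ such that the following holds for $\sigma=\sum_j\one_{B_j}E_j$ and $\hat\sigma=\sum_j\psi_jE_j$.
\begin{enumerate}
\item[(i)] $\Gamma(\psi_jE_j)=\Gamma(\one_{B_j}E_j)$ outside $\overline{D_j}$. Moreover $\Gamma\hat\sigma=\Gamma\sigma$ in $B_i$ whenever $s_i=R$.
\item[(ii)] Let $w$ be a weight \eqref{eq:weights} with $b\in\{0,\pm2\}$, and assume $\frac14\le w/w(X_j)\le4$ on each $D_j$. Then
\begin{equation}\label{eq:spread}
\sum_i\frac{w(X_i)}{\mu_i}\int_{B_i}|T\sigma|^2\le C\sum_j\mu_jw(X_j)R^3|E_j|^2 .
\end{equation}
\end{enumerate}
\end{lemma}

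\begin{proof}
A biharmonic function $h$ satisfies $\fint_{B_t(X)}h=h(X)+\frac{t^2}{10}\Delta h(X)$. Let $D_j'=B_{s_j/2}(X_j)$ and
\[
\psi_j=|B_j|\Big(\beta_j\frac{\one_{D_j}}{|D_j|}+(1-\beta_j)\frac{\one_{D_j'}}{|D_j'|}\Big),\qquad \beta_j=\frac13\Big(\frac{4R^2}{s_j^2}-1\Big)\in\Big[-\frac13,1\Big].
\]
Then $\beta_js_j^2+(1-\beta_j)s_j^2/4=R^2$. Hence $\int\psi_jh=\int_{B_j}h$ if $h$ is biharmonic near $\overline{D_j}$. Taking $h=\cK(y-\cdot)$, and noting that $\psi_j=\one_{B_j}$ if $s_j=R$, we obtain (i).

The field $H_i=\sum_{j\ne i}\Gamma(\one_{B_j}E_j)$ is biharmonic in $D_i$. Therefore $\int_{B_i}|H_i|^2\le C\mu_i\int_{D_i}|H_i|^2$, by the interior estimate if $s_i\ge2R$ and trivially otherwise. By (i), $H_i=\Gamma\hat\sigma-\Gamma(\psi_iE_i)$ in $D_i$. So the left side of \eqref{eq:spread} is at most
\[
C\int w|\Gamma\hat\sigma|^2+C\sum_iw(X_i)\|\psi_iE_i\|_{L^2}^2\le C\int w|\hat\sigma|^2.
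\]
Since $\|\psi_j\|_{L^2}^2\le C\mu_jR^3$, this proves (ii).
\end{proof}

\subsection{Clusters}

From now on $I$ and $I'$ denote clusters. We choose one centre $X_I$ in each cluster and put $U_I=B_{3n_IR}(X_I)$. This ball contains $\bigcup_{i\in I}B_i'$.

\begin{lemma}\label{lem:loc}
For $a\in\dH$ there is $L_Ia\in\dH$, supported in $\bigcup_{i\in I}B_i'$, with $eL_Ia=ea$ in $K_I$ and
\[
\|Q_Ia\|\le\|L_Ia\|\le Cn_I^2\|ea\|_{L^2(U_I)}.
\]
If $I=\{i\}$, then $U_I$ may be replaced by $B_i$.
\end{lemma}

\begin{proof}
Let $U$ be a ball of radius $t$. There are a rigid motion $a_0$ and $A\in H^2(\R^3)$ with
\[
\curl A=a-a_0\ \text{ in }U,\qquad\|\nabla^lA\|_{L^2}\le Ct^{2-l}\|ea\|_{L^2(U)},\quad l=0,1,2.
\]
For $t=1$, choose $a_0$ by Korn's inequality and extend $a-a_0$ to a compactly supported divergence-free field with Bogovskii's operator \cite{Gal}. Then apply $\curl(-\Delta)^{-1}$ and cut off outside $U$. The general case follows by scaling.

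Take $U=U_I$, or $U=B_i$ if $I=\{i\}$. Let $\zeta$ be supported in $\bigcup_{i\in I}B_i'$, with $\zeta=1$ on $K_I$ and $|\nabla^l\zeta|\le CR^{-l}$ for $l\le2$. Then $L_Ia=\curl(\zeta A)$ has the required properties. The first inequality is \eqref{eq:min}.
\end{proof}

\begin{lemma}\label{lem:blocks}
Every element of $W^\perp$ is a sum $\sum_Iz_I$ with $z_I\in W_I^\perp$. All such families $(z_I)$ satisfy
\begin{align}
\sum_In_I^{-4}\|z_I\|^2&\le C\Big\|\sum_Iz_I\Big\|^2,\label{eq:coerc}\\
|\sca{z_I,z_{I'}}|&\le C(n_In_{I'})^4\frac{R^3}{|X_I-X_{I'}|^3}\|z_I\|\,\|z_{I'}\|\qquad(I\ne I').\label{eq:decay}
\end{align}
\end{lemma}

\begin{proof}
The fields $L_Iz_I$ have disjoint supports. Also $L_Iz_I\in W_{I'}$ for $I'\ne I$, and $L_Iz_I-z_I\in W_I$. Hence
\[
\sum_In_I^{-4}\|z_I\|^2=\Big\langle\sum_{I'}z_{I'},\sum_In_I^{-4}L_Iz_I\Big\rangle\le C\Big\|\sum_Iz_I\Big\|\Big(\sum_In_I^{-4}\|z_I\|^2\Big)^{1/2},
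\]
which is \eqref{eq:coerc}. It follows that $\sum_IW_I^\perp$ is closed. Since $W=\bigcap_IW_I$, this sum equals $W^\perp$.

By Lemma \ref{lem:loc}, $|\sca{z_I,a}|\le Cn_I^2\|z_I\|\,\|ea\|_{L^2(U_I)}$ for all $a$. The Riesz theorem gives $z_I=\cG\tau_I$ with $\tau_I$ supported in $U_I$ and $\|\tau_I\|_{L^2}\le Cn_I^2\|z_I\|$. Thus $\|\tau_I\|_{L^1}\le Cn_I^{7/2}R^{3/2}\|z_I\|$. If $|X_I-X_{I'}|\ge6(n_I+n_{I'})R$, then \eqref{eq:decay} follows from $\sca{z_I,z_{I'}}=(\Gamma\tau_I,\tau_{I'})$ and the decay of $\cK$. Otherwise it follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A weighted estimate for the projection}

\begin{lemma}\label{lem:weighted}
There is $\theta=\theta(\delta)\in(0,1)$ with the following property. Let $x\in\R^3$ and $r\ge R$ satisfy
\begin{equation}\label{eq:dilute}
R^3\sum_{|X_j-x|<t}n_j^\kappa\le\theta t^3\qquad\text{for all }t\ge r.
\end{equation}
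Put $m(y)=r+|y-x|$ and $m_I=m(X_I)$. Then for all $a,b\in\dH$,
\[
|\sca{Qa,Qb}|\le C\Big(\sum_In_I^4m_I^{-2}\|Q_Ia\|^2\Big)^{1/2}\Big(\sum_In_I^4m_I^{2}\|Q_Ib\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\textbf{Part 1:} We show that for any numbers $\xi_I\ge0$,
\begin{equation}\label{eq:hardy}
\sum_{I\ne I'}\frac{R^3(n_In_{I'})^6\,\xi_I\xi_{I'}}{m_Im_{I'}|X_I-X_{I'}|}\le C\theta^{2/3}\sum_I\xi_I^2 .
\end{equation}
Let $V=\sum_In_I^{12}\one_{B_R(X_I)}$. By \eqref{eq:dilute}, $\int_{B_t(x)}V^{3/2}\le C\theta t^3$ for $t\ge r$. Consider the sets $A_0=B_r(x)$ and $A_k=B_{2^kr}(x)\setminus B_{2^{k-1}r}(x)$, $k\geq1$. On $A_k$ the weight $m$ is comparable to $2^kr$. For scalar $h\in\dot H^1$, the inequalities of H\"older and Sobolev give
\[
\int_{A_k}\frac{Vh^2}{m^2}\le C\theta^{2/3}\|h\|_{L^6(A_k)}^2\le C\theta^{2/3}\int_{A_k}\Big(|\nabla h|^2+\frac{h^2}{|y-x|^2}\Big).
\]
Summing over $k$ and using Hardy's inequality, we get $\int Vh^2m^{-2}\le C\theta^{2/3}\|\nabla h\|_{L^2}^2$.

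Now let $\nu=R^{-3/2}\sum_In_I^6m_I^{-1}\xi_I\one_{B_R(X_I)}$. Then $|(\nu,h)|^2\le C\big(\sum_I\xi_I^2\big)\int Vh^2m^{-2}$, so
\[
\frac1{4\pi}\iint\frac{\nu(y)\nu(z)}{|y-z|}=\|\nu\|_{\dot H^{-1}}^2\le C\theta^{2/3}\sum_I\xi_I^2 .
\]
By Newton's theorem, the left side of \eqref{eq:hardy} is at most a constant times this double integral.

\textbf{Part 2:} Write $Qa=\sum_Iz_I$ and put $\xi_I=n_I^{-2}m_I^{-1}\|z_I\|$. Expanding both sides shows that
\[
\Big\|\sum_I\frac{z_I}{m_I}\Big\|^2=\Big\langle Qa,\sum_I\frac{z_I}{m_I^2}\Big\rangle-\frac12\sum_{I\ne I'}\Big(\frac1{m_I}-\frac1{m_{I'}}\Big)^2\sca{z_I,z_{I'}}.
\]
By \eqref{eq:coerc}, the left side is at least $c\sum_I\xi_I^2$. The first term on the right equals $\sum_Im_I^{-2}\sca{Q_Ia,z_I}$, which is at most $\sum_In_I^2m_I^{-1}\|Q_Ia\|\xi_I$. For the second term we use $|m_I-m_{I'}|\le|X_I-X_{I'}|$, \eqref{eq:decay} and \eqref{eq:hardy}. They bound it by $C\theta^{2/3}\sum_I\xi_I^2$, which can be absorbed if $\theta$ is small. Hence
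\[
\sum_I\xi_I^2\le C\sum_In_I^4m_I^{-2}\|Q_Ia\|^2 .
\]
Finally $|\sca{Qa,Qb}|=|\sum_I\sca{z_I,Q_Ib}|\le\sum_I\xi_In_I^2m_I\|Q_Ib\|$, and the claim follows.
\end{proof}

\subsection{Pointwise accuracy of the dipole approximation}

\begin{prop}\label{prop:dipole}
Let $\|f\|_\cF\le1$ and
\[
S(x)=\sum_j\frac{R^3(r_*(x)+\ell_j)^2}{\ell_j^4}\Big(n_j^\kappa\lambda_j+\frac R{\ell_j}+R^{2\alpha}\Big).
\]
Then $\fint_{B_{4R}(x)}|u-\tilde u|\le CS(x)$ for all $x\in\R^3$, and $|u(x)-\tilde u(x)|\le CS(x)$ for all $x\in\Omega_*$.
\end{prop}

\begin{proof}
Fix $x$ and put $\ell(y)=R+|y-x|$ and $m=r_*(x)+\ell$. Condition \eqref{eq:dilute} holds with $r=R+r_*(x)$. We apply Lemma \ref{lem:spread} with
\[
s_j=R\quad(j\in J),\qquad s_j=\min\Big\{\frac{d_j}2,\ \max\Big\{R,\frac{|x-X_j|}2\Big\}\Big\}\quad(j\notin J).
\]
On $D_j$, the functions $\ell$ and $m$ differ from their values at $X_j$ by at most a factor $2$. Moreover $\mu_j\le C(\lambda_j+R^3/\ell_j^3)$.

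Let $|g|\le R^{-3}\one_{B_{4R}(x)}$. Then $|\nabla v_g|\le C\ell^{-2}$ everywhere, and $|\nabla^2v_g|\le C\ell^{-3}$ outside $B_{8R}(x)$. We treat $f$ and $g$ together by letting
\[
(a,w,\beta,\varepsilon_j)=(v_f,\ m^{-2},\ 1,\ R^\alpha)\qquad\text{or}\qquad(v_g,\ m^2,\ \ell^{-2},\ R/\ell_j).
\]
In both cases $|ea|\le C\beta$ in $\R^3$, $|ea-\sigma_a|\le C\beta\varepsilon_j$ in $B_j$, and $w\beta^2\le m^2\ell^{-4}$. Consequently
\begin{equation}\label{eq:data}
\sum_j(\mu_j+\varepsilon_j^2)R^3(w\beta^2)(X_j)\le CS.
\end{equation}

\textbf{Part 1:} We claim that in both cases
\begin{equation}\label{eq:claim}
\sum_In_I^4\,w(X_I)\|Q_I(a-z_a)\|^2\le CS.
\end{equation}
If $I=\{i\}$, Lemma \ref{lem:loc} and \eqref{eq:res} give
\[
\|Q_I(a-z_a)\|^2\le C\int_{B_i}\big(|ea-\sigma_a|^2+|T\sigma_a|^2\big).
\]
By \eqref{eq:spread} and \eqref{eq:data}, these clusters contribute at most $CS$.

Now let $n=n_I\ge2$. By Lemma \ref{lem:spread}(i), $Q_Iz_a=\frac52Q_I\cG\hat\sigma_a$. On $U_I$, each of $\ell$ and $m$ varies by at most a factor $Cn$. Lemma \ref{lem:loc} and Young's inequality therefore yield
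\[
n^4w(X_I)\|Q_I(a-z_a)\|^2\le Cn^{10}\int_{U_I}w\big(\beta^2+|\Gamma\hat\sigma_a|^2\big)
\le C\int_{U_I}\big(n^{23}w\beta^2+n^{-3}w\beta^{-2}|\Gamma\hat\sigma_a|^4\big).
\]
For every $j\in I$, the integral of the first term is at most $Cn^{23+6+3}R^3m(X_j)^2\ell_j^{-4}$. Averaging over $j\in I$ and using $\lambda_j\ge1/27$, we see that these terms sum to at most $CS$, because $\kappa=31$.

For the second term, note that $\sum_In_I^{-3}\one_{U_I}\le C$. Indeed, the clusters with $2^k\le n_I<2^{k+1}$ and $y\in U_I$ lie in a ball of radius $C2^kR$, so there are at most $C4^k$ of them. The weight $w\beta^{-2}$ is either $m^{-2}$, or it is $m^2\ell^4$ and thus comparable to $\ell^6+r_*^2\ell^4$. Hence \eqref{eq:weights} with $p=4$ bounds the sum of the second terms by
\[
C\int w\beta^{-2}|\hat\sigma_a|^4\le C\sum_j\mu_j^3R^3(w\beta^2)(X_j)\le CS.
\]
This proves \eqref{eq:claim}.

\textbf{Part 2:} With $a=v_f$ and $b=v_g$, identity \eqref{eq:id} reads
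\[
\tfrac12(g,\tilde u-u)=-\tfrac{25}4(T\sigma_a,\sigma_b)+\sca{Q(a-z_a),Q(b-z_b)}.
\]
The last term is bounded by $CS$, by Lemma \ref{lem:weighted} and \eqref{eq:claim}. By \eqref{eq:spread} and \eqref{eq:data},
\[
|(T\sigma_a,\sigma_b)|^2\le\Big(\sum_j\frac{1}{\mu_jm(X_j)^2}\int_{B_j}|T\sigma_a|^2\Big)\Big(\sum_j\mu_jm(X_j)^2\int_{B_j}|\sigma_b|^2\Big)\le CS^2 .
\]
Taking the supremum over $g$ gives the estimate in the mean.

\textbf{Part 3:} Let $x\in\Omega_*$. If $|x-X_j|\ge2R$ for all $j$, then $u-\tilde u$ is biharmonic in $B_R(x)$, and the pointwise bound follows from Part 2.

Otherwise $S\ge\sum_jR^4\ell_j^{-3}\ge cR$. By \eqref{eq:vreg} and \eqref{eq:dipole}, $|\nabla\tilde u|\le C(1+\sum_jR^3\ell_j^{-3})\le CS/R$ in $B_{4R}(x)$. Therefore $\fint_{B_{4R}(x)}|u-\tilde u(x)|\le CS$. Since $x\in\Omega_*$, the ball $B=B_{\delta R/2}(x)$ meets at most one particle. Let $u_0$ be the rigid motion of that particle, or $u_0=\tilde u(x)$ if there is none. Rigid motions form a finite-dimensional space, so $|u_0-\tilde u(x)|\le CS$ in $B_{4R}(x)$.

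The field $u-u_0$ vanishes on that particle and solves the Stokes equation with force $f$ in the rest of $B$. The local interior and boundary $W^{2,q}$ estimates, in the form without pressure \cite{Kan}, give
\[
|(u-u_0)(x)|\le C\fint_B|u-u_0|+CR^{2-3/q}\|f\|_{L^q}\le CS.\qedhere
\]
\end{proof}

\subsection{A lower bound for the interaction}

\begin{lemma}\label{lem:lower}
Let $E^1,\dots,E^5$ be an orthonormal basis of $\mathbb S$ and $\sigma^k=\chi E^k$. There are universal constants $c>0$ and $\gamma<\infty$ such that
\[
\sum_k(T\sigma^k,\sigma^k)=0,\qquad\sum_k\|T\sigma^k\|_{L^2}^2\ge c\,\phi\,\Lambda^\gamma .
\]
\end{lemma}

\begin{proof}
\textbf{Part 1:} The symbol of $\Gamma$ has trace $2$. By Plancherel's theorem,
\begin{equation}\label{eq:trace}
\sum_k\|\Gamma(hE^k)\|_{L^2}^2=\sum_k(\Gamma(hE^k),hE^k)=2\|h\|_{L^2}^2\qquad\text{for scalar }h\in L^2.
\end{equation}
With $h=\chi$ this is the first claim.

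The sum of matrix products $\sum_k(\Gamma(\xi)E^k)E^k$ does not depend on the basis. In a basis adapted to \eqref{eq:symbol} it is seen to equal $\frac12(\Id+\omega\otimes\omega)$. Since $(-\Delta)^{-1}\one_{B_j}=\frac13R^3|y-X_j|^{-1}$ outside $B_j$, we obtain
\[
\sum_k(T\sigma^k)E^k=-\frac{R^3}6\nabla^2h_i\quad\text{in }B_i,\qquad h_i(y)=\sum_{j\ne i}\frac1{|y-X_j|}.
\]
By scaling we may assume $R=1$, so that $d_i>2$. By Jensen's inequality it suffices to find a universal $\gamma\ge1$ with
\begin{equation}\label{eq:geom}
\sum_i\int_{B_i}|\nabla^2h_i|^2\ge c\sum_id_i^{-3\gamma}.
\end{equation}

\textbf{Part 2:} We first select particles whose surroundings are not much denser than $d_i$ indicates. Call $i$ \emph{central} if
\[
d_j\ge\frac{d_i^2}{2(d_i+|X_j-X_i|)}\qquad\text{for all }j.
\]
If $i$ is not central, let $\pi(i)$ be an index $j$ that violates this. Then $d_i>2d_j$ and $|X_i-X_j|<d_i^2/(2d_j)$.

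Fix $j$ and $k\ge1$, and consider those $i\in\pi^{-1}(j)$ with $2^k\le d_i/d_j<2^{k+1}$. The balls of radius $2^{k-1}d_j$ around their centres are disjoint and lie within distance $2^{2k+2}d_j$ of $X_j$. So there are at most $2^{3k+9}$ of them. If $3\gamma\ge14$, then
\[
\sum_{i\in\pi^{-1}(j)}d_i^{-3\gamma}\le d_j^{-3\gamma}\sum_{k\ge1}2^{9-11k}\le\tfrac12d_j^{-3\gamma}.
\]
Summing over $j$ shows that the central indices carry at least half of $\sum_id_i^{-3\gamma}$.

\textbf{Part 3:} Let $\mathcal Y$ be the class of sets $Y\subset\R^3$, finite or not, with $\min_{y\in Y}|y|=1$ and
\[
|y-y'|\ge\frac1{2(1+|y|)}\qquad\text{for distinct }y,y'\in Y.
\]
Such a set has at most $Ct^6$ points in $B_t(0)$ for $t\geq1$. Hence $\sum_{y\in Y,|y|>t}|y|^{-7}\le C/t$, and
\[
H_Y=\sum_{y\in Y}\nabla^6\frac1{|\cdot-y|}
\]
is harmonic in $\R^3\setminus Y$. We claim that there are an integer $l_0$ and $c>0$ with
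\[
\max_{0\le l\le l_0}|\nabla^lH_Y(0)|\ge c\qquad\text{for all }Y\in\mathcal Y.
\]
Otherwise there are $Y_n\in\mathcal Y$ with $\max_{l\le n}|\nabla^lH_{Y_n}(0)|\le1/n$. A subsequence converges locally to some $Y\in\mathcal Y$. By the uniform tail bound, $H_{Y_n}\to H_Y$ uniformly in $B_{1/2}(0)$. So all derivatives of $H_Y$ vanish at $0$, and $H_Y=0$ in the connected set $\R^3\setminus Y$. This is impossible, because $H_Y$ is unbounded near each point of $Y$.

If $i$ is central, then $\{(X_j-X_i)/d_i:j\ne i\}\in\mathcal Y$. Thus $|\nabla^{6+l}h_i(X_i)|\ge c\,d_i^{-7-l_0}$ for some $l\le l_0$. The interior estimate for harmonic functions gives $\int_{B_i}|\nabla^2h_i|^2\ge c\,d_i^{-14-2l_0}$. Together with Part 2, this proves \eqref{eq:geom} with $3\gamma=14+2l_0$.
\end{proof}

\section{Homogenization}\label{sec:hom}

\subsection{Proof of the criterion}

Put $\bar\mu=1+\frac52\phi\rho$ and $y_f=v_f-\bar u_f$. The weak form of \eqref{eq:macro} is
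\begin{equation}\label{eq:y}
(\bar\mu\,ey_f,ea)=\tfrac52\phi\,(\rho\,ev_f,ea)\qquad\text{for all }a\in\dH.
\end{equation}
Testing with $y_f$ and with $\cG(\rho\,ev_f)$ gives
\begin{equation}\label{eq:ybound}
c\phi\|\Gamma(\rho\,ev_f)\|_{L^2}\le\|y_f\|\le C\phi\|v_f\|.
\end{equation}
Let $a=v_f$ and $b=v_g$. Using \eqref{eq:y} for $f$ and for $g$, we find $\sca{y_f,b}=\frac52\phi(\rho\,ea,eb)-(\bar\mu\,ey_f,ey_g)$. Since $\bar u_f-u_f=Qa-y_f$, Lemma \ref{lem:id} yields
\begin{equation}\label{eq:master}
\begin{split}
\tfrac12(g,\bar u_f-u_f)={}&\tfrac52\big[(\sigma_a,\sigma_b)-\phi(\rho\,ea,eb)\big]-\tfrac{25}4(T\sigma_a,\sigma_b)\\
&+\sca{Q(a-z_a),Q(b-z_b)}+(\bar\mu\,ey_f,ey_g).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\textbf{Part 1: the lower bound.} Let $\zeta\in C_c^\infty(\R^3)$ equal $1$ on $B_{L+2}(0)$, and put
\[
a^k=-\tfrac13\curl\big(\zeta\,x\wedge E^kx\big),\qquad f^k=-\Delta a^k.
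\]
Then $v_{f^k}=a^k$, and $a^k=E^kx$ in $B_{L+2}(0)$. For $f=g=f^k$ the bracket in \eqref{eq:master} vanishes. By \eqref{eq:min} and \eqref{eq:res}, $\|Q(a^k-z_{a^k})\|\ge\frac52\|T\sigma^k\|_{L^2}$. We sum over $k$ and use Lemma \ref{lem:lower}, \eqref{eq:ybound} and \eqref{eq:trace}:
\[
\sum_k(f^k,\bar u_{f^k}-u_{f^k})\ge c\phi\Lambda^\gamma+c\phi^2\|\rho\|_{L^2}^2 .
\]
As $\|\rho\|_{L^2}^2\ge|B_L(0)|^{-1}$, this gives \eqref{eq:five} and the first inequality in \eqref{eq:twosided}.

\textbf{Part 2: the upper bounds.} The balls $B_{d_i/2}(X_i)$ are disjoint and lie in $B_{2L}(0)$. So $\sum_id_i^3\le C$, and the Cauchy--Schwarz inequality gives $\phi\le C\Lambda$. Since $\rho$ is bounded, $\cW_1\ge cN^{-1/3}\ge cR$.

Let $\|f\|_\cF,\|g\|_\cF\le1$. Apply Lemma \ref{lem:spread} with $w=1$, with $s_j=R$ for $j\in J$, and with $s_j=d_j/2$ otherwise. Then $\mu_j\le27\lambda_j$, and
\begin{equation}\label{eq:small}
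|(T\sigma_a,\sigma_b)|+\|T\sigma_a\|_{L^2}^2\le C\phi\Lambda,\qquad\|Q_Jz_a\|^2\le C\|\hat\sigma_a\|_{L^2}^2\le C\phi\Lambda .
\end{equation}
By \eqref{eq:vreg}, the bracket in \eqref{eq:master} is $O(\phi(R^\alpha+\cW_1^\alpha))$. The last term in \eqref{eq:master} is $O(\phi^2)$. Hence
\begin{equation}\label{eq:reduced}
\big|\tfrac12(g,\bar u_f-u_f)-\sca{Q(a-z_a),Q(b-z_b)}\big|\le C\phi(\Lambda+\cW_1^\alpha).
\end{equation}
Put $a'=a-z_a$. The field $Q_Ja'+\sum_{i\notin J}L_{\{i\}}(a'-Q_Ja')$ has strain $ea'$ in $K$. By \eqref{eq:min} and Lemma \ref{lem:loc},
\[
\|Q_Ja'\|\le\|Qa'\|\le C\|Q_Ja'\|+C\|ea'\|_{L^2(K)}.
\]
With \eqref{eq:res} and \eqref{eq:small} this gives
\[
\|Qa'\|^2\le C\phi(\Theta+\Lambda+R^{2\alpha}),\qquad\|Q_Ja\|^2\le2\|Qa'\|^2+C\phi\Lambda .
\]
The first estimate, its analogue for $b$, and \eqref{eq:reduced} give the upper bound for $\cE$. The second estimate and \eqref{eq:reduced} with $g=f$ give the upper bound for $\Theta$. The stated equivalence follows from \eqref{eq:twosided}.

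\textbf{Part 3: the moment condition.} Using $\sum_{I\subset J}L_Ia$ in \eqref{eq:min}, we get $\|Q_Ja\|^2\le CR^3\sum_{I\subset J}n_I^7$. Since $\#J\le27N\Lambda$, H\"older's inequality gives
\[
\Theta\le\frac CN\sum_{i\in J}n_i^6\le C\Big(\frac1N\sum_in_i^7\Big)^{6/7}\Lambda^{1/7}.\qedhere
\]
\end{proof}

\subsection{Pointwise passage to the Stokes equation with variable viscosity}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $\|f\|_\cF\le1$ and put $P(x)=\sum_jR^3\ell_j^{-2}(R/\ell_j+R^\alpha)$.

\textbf{Part 1:} If $r_*(x)>0$, then $r_*(x)\ge R$ because $\theta<1$. In that case we split the following sum at distance $r_*$ from $x$ and use the definition of $r_*$ on dyadic shells:
\[
r_*^2\sum_j\frac{R^3n_j^\kappa}{\ell_j^4}\le Cr_*^2\Big(\frac{r_*^3}{R^4}+\frac1{r_*}\Big)\le C\frac{r_*^5}{R^4}.
\]
So Proposition \ref{prop:dipole} gives $|u-\tilde u|\le C(\cI+P+r_*^5/R^4)$ in $\Omega_*$.

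\textbf{Part 2:} By \eqref{eq:y}, $y_f=\frac52\phi\,\cG(\rho\,ev-\rho\,ey_f)$. Therefore
\[
\bar u-\tilde u=\tfrac52\cG(\sigma_v-\chi ev)+\tfrac52\phi\,\cG(\rho\,ey_f)+\tfrac52\cG\big((\chi-\phi\rho)ev\big).
\]
The first term is bounded by $CP$, since $\int_{B_j}|x-y|^{-2}dy\le CR^3\ell_j^{-2}$. For small $\phi$, a Neumann series in $L^2\cap L^4$ gives $\|ey_f\|_{L^4}\le C\phi\|ev\|_{L^4}$. As $G\in L^{4/3}_{\rm loc}$, the second term is bounded by $C\phi^2$.

\textbf{Part 3:} It remains to estimate $P$ and the third term. Let
\[
H(y)=\eta^\alpha(\eta+|x-y|)^{-2-\alpha}+\eta^\alpha(\eta+|x-y|)^{-2}.
\]
Then $H\le C\eta^{-2}$ and $\int H\rho\le C\eta^\alpha$. Also $H(y)\le CH(y')$ if $|y-y'|\le\eta/4$. A coupling of $\rho^N$ and $\rho$ therefore gives
\[
P(x)\le C\cN_\eta(x)+C\phi\int H\,d\rho^N\le C\cN_\eta(x)+C\phi\big(\eta^\alpha+\eta^{-2}M(\eta)\big).
\]
Let $\zeta$ be smooth, with $\zeta=0$ on $[0,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$, and put
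\[
F(y)=\zeta(|x-y|/\eta)\,G(x-y)\,ev(y).
\]
The third term differs from $\frac52\int F(\chi-\phi\rho)$ by at most $C(\cN_\eta(x)+\phi\eta)$. We have $|F|\le C\eta^{-2}$, and $|F(y)-F(y')|\le CH(y')$ for $|y-y'|\le\eta/4$. Now spread each Dirac mass of $\rho^N$ uniformly over its particle. Since $R\le\eta/8$, this produces couplings of $\chi/\phi$ and $\rho$ for which the mass moved by more than $\eta/4$ exceeds $M(\eta)$ by arbitrarily little. Hence
\[
\Big|\int F(\chi-\phi\rho)\Big|\le C\phi\big(\eta^\alpha+\eta^{-2}M(\eta)\big),
\]
which completes the proof of \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
Necessity follows from \eqref{eq:five}, since the $f^k$ are supported in $\Omega_*$ for large $N$.

For sufficiency put $A=N^{1/3}\cW_\infty\ge c$. The hypothesis implies $A^5\le CN^{1/3}$, so $\cW_\infty\to0$. A ball of radius $t$ contains at most $CN(t+\cW_\infty)^3$ centres. For small $\phi$ this gives $r_*\le CRA$.

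The particles centred within distance $\cW_\infty$ of $x$ have volume at most $CR^3A^3$. Since $\int_U|x-y|^{-2}dy\le C|U|^{1/3}$ for every set $U$, they contribute at most $CRA$ to $\cN_\eta(x)$. The other particles contribute at most $C\phi\eta$, by a dyadic decomposition. Finally $\cI\le C\cN_\eta+C\eta^{-2}\phi\Lambda$. For fixed $\eta$ and large $N$, the bracket in \eqref{eq:point} is thus at most
\[
CRA^5+C\phi(\phi+\eta^\alpha+\eta^{-2}\Lambda).
\]
Divide by $\phi$, let $N\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sep}]
For large $N$ we have $J=\emptyset$ and $\lambda_j\le C\phi$. A ball of radius $t$ contains at most $C(1+Nt^3)$ centres. Hence $r_*\le CR$, and $r_*(x)=0$ unless $\ell_*(x)\le CR$. Separating the nearest particle from the others, we obtain
\[
\cI+\cN_\eta+\frac{r_*^5}{R^4}\le C\Big(\frac{R^3}{\ell_*^2}+\phi^2+\phi\eta\Big).
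\]
Now \eqref{eq:point} and $M(\eta)\le8\cW_1/\eta$ give \eqref{eq:sep}.

If $\cW_\infty\le CN^{-1/3}$, take $\eta=CN^{-1/3}$ with $M(\eta)=0$. For $q\ge8$ we have $\alpha\geq\frac35$, so
\[
\phi\eta^\alpha\le C\phi^{1-\alpha/3}R^\alpha\le C\phi^{2(1-\alpha)}R^\alpha\le C(\phi^2+R).
\]
This is the upper bound. The lower bound $c\phi^2$ follows from \eqref{eq:five}.

For the remaining lower bound take $f=f^1$. By \eqref{eq:ybound}, some particle satisfies $\fint_{B_i}|ey_f|^2\le C\phi$. For small $\phi$, the mean of $e(\bar u-u)=E^1-ey_f$ over this particle has norm at least $\frac12$. The divergence theorem yields
\begin{equation}\label{eq:Rlower}
\|u_{f^1}-\bar u_{f^1}\|_{L^\infty(\R^3)}\ge cR .
\end{equation}
This last argument applies to every configuration with small $\phi$.
\end{proof}

\subsection{Forces acting on the fluid only}\label{ss:fluid}

Let $\phi\to0$ and $\rho^N\rightharpoonup\rho$, and let $f\in L^{6/5}$ be bounded and continuous. The setting of \cite{NS} compares $u_{(1-\chi)f}$ with $\bar u_{(1-\phi\rho)f}$. Our estimates are uniform in the force, so they apply to $(1-\chi)f$. It remains to bound $\bar u_h$ for $h=(\chi-\phi\rho)f$.

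As in Part 2 of the proof of Theorem \ref{thm:point},
\[
\|\bar u_h-v_h\|_{L^\infty}\le C\phi\|ev_h\|_{L^4}\le C\phi\|h\|_{L^{12/7}}=o(\phi).
\]
In the convolution of $h$ with the Oseen tensor, cut off the kernel at a fixed scale $\eta$. The near part is at most $C_f\eta(\cN_\eta+\phi)$. The far part is $o(\phi)$ uniformly in $x$, because $\chi/\phi\rightharpoonup\rho$ and the test functions are equicontinuous. Thus
\[
|\bar u_h|\le C_f\,\eta\,(\cN_\eta+\phi)+o(\phi)\qquad\text{for every fixed }\eta\in(0,1].
\]
Minkowski's inequality gives $\|\cN_\eta\|_{L^p}\le C_p\phi$ for $p<\frac32$, and the proofs above bound $\cN_\eta$ pointwise. Letting $\eta\to0$, we see that the $L^p$ convergence in Theorem \ref{thm:crit}, the uniform convergence in Corollary \ref{cor:unif} and the bound \eqref{eq:sep} carry over to this $f$. The necessity statements carry over as well, since the $f^k$ vanish in $B_L(0)$.

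\begin{rem}\label{rem:endpoint}
In the setting of Corollary \ref{cor:sep}, $\|R^3\ell_*^{-2}\|_{L^{3/2}(U)}\le C_U\phi N^{-1/3}|\log\phi|^{2/3}$. So the error is $o(\phi)$ in $L^{3/2}(U)$ if $|\log\phi|=o(N^{1/2})$.

Some restriction of this kind is needed, although none is stated in \cite{NS}. Take $f=f^1$. Where $\ell_*/R$ is large, Proposition \ref{prop:dipole} shows that $\bar u-u$ equals the dipole \eqref{eq:dipole} of the nearest particle, up to $O(\phi)$ and a small multiple of $R^3\ell_*^{-2}$. Integration gives
\[
\|u-\bar u\|_{L^{3/2}(B_{L+1}(0))}\ge c\phi N^{-1/3}|\log\phi|^{2/3}-C\phi,
\]
which is not $o(\phi)$ if $R=e^{-N}$.
\end{rem}

\subsection{Two examples}\label{ss:examples}

Both mechanisms below are familiar from the random setting \cite{DG,DGs}. Let $Z=n^{-1}\mathbb Z^3\cap[0,1)^3$, $\rho=\one_{(0,1)^3}$ and $L=3$. For $E\in\mathbb S$ with $|E|=1$, let $f$ be the force of Part 1 of the proof of Theorem \ref{thm:crit}, so that $a=v_f$ equals $Ex$ near the particles.

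\paragraph{The bound $C\Lambda$ is attained.}
Take the centres $Z\cup(Z+de_1)$ with $4R\le d\le1/(10n)$. Then $J=\emptyset$ and $\Lambda=(R/d)^3$. Since $\cK$ is symmetric, nonzero and covariant under rotations, we can choose $E$ with $k_0:=E:\cK(e_1)E\ne0$.

In $(T\sigma_a,\sigma_a)$, the pairs at distance $d$ contribute $\frac{4\pi}3\phi\Lambda(k_0+O(R/d))$. For all other pairs we may replace $\one_{B_j}$ by the function $\psi_j$ with $s_j=1/(4n)$. Their sum is then $(\Gamma\hat\sigma_a,\hat\sigma_a)$ minus the diagonal terms and the terms of the close pairs. Each of these is $O(\sum_j\|\psi_j\|_{L^2}^2)=O(\phi^2)$.

Lemma \ref{lem:loc} and \eqref{eq:spread} with $s_j=d/2$ give $\|Q(a-z_a)\|^2\le C\phi\Lambda^2$. By \eqref{eq:master},
\[
\cE\ge c\Lambda-C(\Lambda^{4/3}+\phi).
\]
Hence $\cE\geq c\Lambda$ whenever $\phi\ll\Lambda\ll1$.

\paragraph{The condition on $\Theta$ cannot be dropped.}
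Let $R=1/(4n^2)$. Add to $Z$ a chain of $n^2$ particles on the $x_1$-axis, starting at $-e_1$, with gaps $\varepsilon$. Then $\phi\le Cn^{-3}$, $\Lambda\le C/n$ and $\rho^N\rightharpoonup\rho$. For large $n$ and small $\varepsilon$, the set $J$ is the chain. Choose $E$ with $E_{11}\ne0$.

Let $w=u_f^J$, so that $\|w\|\le C$. On the $i$-th ball of the chain, $w_1$ is its mean $V_i$ plus a linear function of $y'=(y_2,y_3)$. Integrating across the gap along lines parallel to $e_1$, and using that linear functions are odd, we find
\[
\int|\partial_1w_1|^2\ge|V_{i+1}-V_i|^2\int_{|y'|<R}\frac{dy'}{\varepsilon+2|y'|^2/R}.
\]
The last integral diverges as $\varepsilon\to0$. So we can choose $\varepsilon=\varepsilon(n)$ such that the values of $V_i$ at the two ends of the chain differ by $o(1)$.

The means of $a_1$ over the two end balls differ by $\frac12|E_{11}|+o(1)$. By Sobolev's inequality, the mean of $a-w=Q_Ja$ over a particle is at most $CR^{-1/2}\|Q_Ja\|$. Hence $\|Q_Ja\|^2\ge cR$ and $\Theta\ge cR/\phi\ge cn$. By \eqref{eq:twosided}, $\cE\to\infty$ although $\Lambda\to0$.

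\end{document}
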